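\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\bsig}{{\boldsymbol{\sigma}}}
\newcommand{\half}{\lfloor n/2\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Gamma factors and the Bernstein center]{On generators of the integral
Bernstein center and the sharp descent theorem in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\mathbb Q_p$ and let $\ell\ne p$. We prove that
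each block of the integral Bernstein center of $\GL_n(F)$ is generated by the
coefficients of the gamma factors of the universal co-Whittaker family and of its
dual, twisted in ranks at most $\half$. This strengthens the converse theorem of
Liu and Moss and gives a descent theorem for arbitrary subalgebras. More
precisely, the expansions at $X=0$ in ranks at most $r_0$, together with the
expansions at $X=\infty$ in ranks at most $r_\infty$, detect descent if and only
if $r_0+r_\infty\ge n-1$. In particular, for every $n\ge3$ the descent theorem of
Liu and Moss becomes false if its finiteness hypothesis is simply deleted.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ with $q$ elements in its residue
field, and put $G_n=\GL_n(F)$. An irreducible generic complex representation $\pi$
of $G_n$ is determined by the gamma factors $\gamma(s,\pi\times\tau,\psi)$ of
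\cite{JPSS83}, as $\tau$ runs over the irreducible generic representations of the
groups $G_t$. Henniart \cite{H93} proved this with $t\le n-1$, and Chen
\cite{Che06} with $t\le n-2$. The range $t\le\half$ predicted by Jacquet was
reached by Chai \cite{Cha19} and by Jacquet and Liu \cite{JL18}, after work of
Nien \cite{N14} over finite fields and of Jiang, Nien and Stevens \cite{JNS15}.
Another proof is given in \cite{YZ}.

Fix an algebraically closed field $k$ of characteristic $\ell\neq p$, and let
$\Lambda=W(k)$. Tensor products are over $\Lambda$ unless marked otherwise. In
$\ell$-adic families, generic representations are replaced by co-Whittaker
$A[G_n]$-modules, where $A$ is a Noetherian $\Lambda$-algebra. Let $\CZ_n$ be the
center of the category of smooth $\Lambda[G_n]$-modules. Helm \cite{He16b} showed
that a co-Whittaker module $\pi$ is classified, up to equivalence, by the
homomorphism $f_\pi:\CZ_n\to A$ through which $\CZ_n$ acts on it. The universal
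examples are the $e\CZ_n[G_n]$-modules $eW_n$. Here $W_n$ is the Gelfand--Graev
representation and $e$ is a \emph{finite idempotent} of $\CZ_n$, that is, a finite
sum of primitive ones. We say that $\pi$ \emph{descends} to a subalgebra
$A'\subset A$ if $f_\pi(\CZ_n)\subset A'$.

Moss \cite{M16} defined gamma factors $\gamma(\pi\times\tau,X,\psi)$ in families.
Liu and Moss \cite{LM} proved two theorems about the twists of rank $t\le\half$.
Their converse theorem \cite[Theorem 1.1]{LM} says that the twists by integral
$\overline{\mathbb Q}_\ell$-representations determine $f_\pi$, provided $A$ is
reduced, $\ell$-torsion free and of finite type. Their descent theorem
\cite[Theorem 1.2]{LM} says that $\pi$ descends to $A'$ when its central character
and the Laurent series $\gamma(\pi\times e'W_t,X,\psi)$ are defined over $A'$,
provided $A$ is a finite $A'$-module. They raise the problems of removing these
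provisos and of deciding whether $\half$ is optimal.

Moss \cite{M21} later obtained a converse theorem over Artin local $k$-algebras,
using twists with nilpotent coefficients. The finiteness proviso comes from the
rank $n-1$ descent theorem of Helm and Moss \cite[Theorem 5.1]{HM18}, and it is
still present where that theorem is used by Girsch and Kurinczuk
\cite[Theorem 6.10]{GK26}. Behind both problems is the expectation, stated in the
introduction of \cite{M16}, that the coefficients of the universal gamma factors
generate the integral Bernstein center. Helm and Moss \cite[\S6]{HM18} proved a
form of this for twists of rank $n-1$, after completion at a maximal ideal.

Our first result proves it without completion and in Jacquet's range. The factor
$\gamma(\pi\times e'W_t,X,\psi)$ is an invertible rational function of $X$ over
$A\otimes e'\CZ_t$. Such a function has a Laurent expansion $\sum c_mX^m$ at $X=0$
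and another at $X=\infty$. Its \emph{components} at $0$, or at $\infty$, are the
elements $(1\otimes\theta)(c_m)\in A$, where $\theta:e'\CZ_t\to\Lambda$ is
$\Lambda$-linear. They lie in $A'$ exactly when all the $c_m$ lie in
$A'\otimes e'\CZ_t$. We write $\pi^\iota$ for the twist of $\pi$ by
$g\mapsto{}^tg^{-1}$.

\begin{thm}\label{thm:gen}
Let $n\ge2$ and let $e$ be a finite idempotent of $\CZ_n$. The $\Lambda$-algebra
$e\CZ_n$ is generated by the components at $0$ of
\[
\gamma(eW_n\times e'W_t,X,\psi)\quad\text{and}\quad
\gamma((eW_n)^\iota\times e'W_t,X,\psi^{-1}),
\]
where $1\le t\le\half$ and $e'$ runs over the primitive idempotents of $\CZ_t$.
\end{thm}

A converse theorem says that gamma factors separate the points of
$\operatorname{Spec}e\CZ_n$. Theorem~\ref{thm:gen} says that they embed it as a
closed subscheme of an affine space over $\Lambda$. We deduce it from an exact
answer to the descent problem.

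For $x\in\{0,\infty\}$, say that $\pi$ satisfies $\CH_t^x(A')$ if there is a sign
$\varepsilon=\pm1$ such that, for all primitive idempotents $e'$ of $\CZ_t$, the
components of $\gamma(\pi\times e'W_t,X,\psi)^\varepsilon$ at $x$ lie in $A'$. The
hypothesis in \cite{LM} is $\CH^0_t(A')$ with $\varepsilon=1$. Say that $\pi$
satisfies $\CH_{r_0,r_\infty}(A')$ if its central character is $A'$-valued, it
satisfies $\CH_t^0(A')$ for $1\le t\le r_0$, and it satisfies $\CH_t^\infty(A')$
for $1\le t\le r_\infty$.

\begin{thm}\label{thm:descent}
Let $n\ge2$ and $0\le r_0,r_\infty\le n-1$.
\begin{enumerate}
\item Suppose $r_0+r_\infty\ge n-1$. Let $A$ be any Noetherian $\Lambda$-algebra
and $A'$ any subalgebra. Every co-Whittaker $A[G_n]$-module satisfying
$\CH_{r_0,r_\infty}(A')$ descends to $A'$.
\item Suppose $r_0+r_\infty\le n-2$. There are a finite extension $\CO_0$ of the
discrete valuation ring $\Lambda$ and a co-Whittaker module over
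$A=\CO_0[y^{\pm1}]$ which satisfies $\CH_{r_0,r_\infty}(\CO_0[y])$, with every
choice of signs, and does not descend to $\CO_0[y]$.
\end{enumerate}
\end{thm}

Thus the expansions at $0$ alone detect descent to arbitrary subalgebras only if
twists of rank $n-1$ are allowed. For $n\ge3$, \cite[Theorem 1.2]{LM} is therefore
false without its finiteness hypothesis. It is true for all $A'\subset A$ when the
gamma factors are defined over $A'$ as rational functions. This is case (1) of the
next result.

\begin{cor}\label{cor:onesided}
Let $n\geq 2$, and let $\pi$ be a co-Whittaker $A[G_n]$-module satisfying
$\CH_{\half,0}(A')$. Then $\pi$ descends to $A'$ in each of the following cases.
\begin{enumerate}
\item For $t\le\half$, each $\gamma(\pi\times e'W_t,X,\psi)$ lies in the ring
$(A'\otimes e'\CZ_t)(X)$ of Section~\ref{sec:gamma}.
\item $A$ is integral over $A'$.
\item $A'\to A$ is universally injective, for example faithfully flat.
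\end{enumerate}
\end{cor}

Theorem~\ref{thm:gen} also gives a converse theorem in which one finite set of
twists serves for all coefficient rings.

\begin{cor}\label{cor:converse}
Let $n\ge2$ and let $e$ be a finite idempotent of $\CZ_n$. There are a finite set
$\mathcal T_1$ of modules $e'W_t$ and a finite set $\mathcal T_2$ of irreducible
integral supercuspidal $\overline{\mathbb Q}_\ell$-representations, all of rank
$t\le\half$, with the following property. Let $A$ be a Noetherian
$\Lambda$-algebra and let $\pi_1,\pi_2$ be co-Whittaker $A[G_n]$-modules with
$e\pi_i=\pi_i$. Suppose that
\[
\gamma(\pi_1\times\tau,X,\psi)=\gamma(\pi_2\times\tau,X,\psi)
\]
holds for all $\tau\in\mathcal T_1$, or that it holds for all
$\tau\in\mathcal T_2$ and $A$ is $\ell$-torsion free. Then $\pi_1$ and $\pi_2$
have the same Whittaker model.
\end{cor}

Any two co-Whittaker modules admit a common $e$, so this contains
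\cite[Theorem 1.1]{LM}. Our proof gives no bound on the sets $\mathcal T_i$.

In Proposition~\ref{prop:sharp} we check that $\half$ cannot be lowered in either
theorem of \cite{LM}, for any $n$, $F$ and $\ell$. The examples are parabolically
induced. The harder question of sharpness among complex supercuspidal
representations is treated in \cite{ALST18,A23}.

The main new step is Proposition~\ref{prop:integral}: the center is automatically
integral over the subalgebra generated by the components. We prove it by the
valuative criterion. A non-integral point has a part of largest slope and a part
of smallest slope, and their ranks add up to at most $n$. Hence the first has rank
at most $r_0$, or the second has rank at most $r_\infty$. We show that this part
produces a pole which makes the corresponding expansion unbounded.

Sections~\ref{sec:cowhitt} and \ref{sec:gamma} collect the results that we quote,
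and Section~\ref{sec:lemmas} adapts two lemmas of Helm and Moss.
Section~\ref{sec:main} derives the positive results from two propositions, which
are proved in Sections~\ref{sec:integral} and \ref{sec:finite}. The
counterexamples are in Section~\ref{sec:sharp}.

\section{Co-Whittaker representations}\label{sec:cowhitt}

Let $\Kb$ be an algebraic closure of $\Lambda[1/\ell]$ and let $\CO$ be the
integral closure of $\Lambda$ in it. As in \cite{LM}, we identify $\Kb$ with
$\mathbb C$. Fix a nontrivial character $\psi:F\to\Lambda^\times$. We take the
self-dual measure on $F$ to be $\Lambda$-valued, which is automatic if $\ell\ne2$
or if $\psi$ has even level. If $\psi(x)\ne1$, then $\psi(x)-1\in\Lambda^\times$.
Let $v$ be the valuation of $F$ and $\varpi$ a uniformizer.

In $G=G_n$, let $B$ be the upper triangular subgroup and $U=U_n$ its unipotent
radical. Let $P$ be the mirabolic subgroup, consisting of the matrices with last
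row $(0,\dots,0,1)$. Put $\psi(u)=\psi(\sum u_{i,i+1})$ and
$W_n=\cInd_U^G\psi$. Right translation is denoted by $\rho$, and $w_n$ is the
antidiagonal permutation matrix.

A smooth $A[G]$-module $\pi$ is \emph{co-Whittaker} if it is admissible, its
$(U,\psi)$-coinvariants are free of rank one, and every nonzero quotient has
nonzero $(U,\psi)$-coinvariants. It is then generated by any vector whose image
generates the coinvariants. It has a Whittaker model
$\CW(\pi,\psi)\subset\Ind_U^G\psi_A$. Its endomorphisms are scalars
\cite[Proposition 6.2]{He16b}, which defines $f_\pi$ and the central character
$\omega_\pi$. We use the following facts.

\begin{thm}\label{thm:helm}
Let $e$ be a finite idempotent of $\CZ_n$ and $A$ a Noetherian $\Lambda$-algebra.
\begin{enumerate}
\item \textup{(\cite{He16a})} The $\Lambda$-algebra $e\CZ_n$ is reduced, flat and
finitely generated. The ring $e\CZ_n\otimes\Kb$ is the product of finitely many
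blocks of the Bernstein center over $\Kb$, so its $\Kb$-points are supercuspidal
supports.
\item \textup{(\cite[Theorem 6.3]{He16b}, \cite[Lemma 2.4]{LM})} For every
$f:e\CZ_n\to A$, the module $eW_n\otimes_{e\CZ_n,f}A$ is co-Whittaker. Every
co-Whittaker module $\pi$ is a quotient of such a module, with $f=f_\pi$ and a
suitable $e$. Two co-Whittaker modules have the same Whittaker model if and only
if they have the same $f_\pi$.
\item \textup{(\cite[Lemma 3.1]{HM18})} If $\pi$ is co-Whittaker, every function
in $\cInd_U^P\psi_A$ is the restriction of an element of $\CW(\pi,\psi)$.
\item \textup{(\cite[\S\S2--3]{HM18})} If $\pi$ is co-Whittaker, so is
$\pi^\iota$. The map $f_{\pi^\iota}$ is the composite of $f_\pi$ with an
involution $\iota$ of $\CZ_n$. The model $\CW(\pi^\iota,\psi^{-1})$ consists of
the functions $\widetilde W(g)=W(w_n{}^tg^{-1})$ with $W\in\CW(\pi,\psi)$.
\end{enumerate}
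\end{thm}

By (1), an identity in $e\CZ_n\otimes e'\CZ_t$, or in a Laurent polynomial ring
over $\CO\otimes e'\CZ_t$, can be checked on any Zariski dense set of
$\Kb$-points.

Part (2) of the next lemma is a variant of \cite[Theorem 3.2]{HM18}.

\begin{lem}\label{lem:values}
\begin{enumerate}
\item The $\Lambda$-module $e\CZ_n$ is free.
\item Let $\pi$ be co-Whittaker and let $M\subset A$ be a $\Lambda$-submodule. If
some $W\in\CW(\pi,\psi)$ with $W(1)=1$ is $M$-valued, then
$f_\pi(\CZ_n)\subset M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi$ be a generator of $eW_n$, fixed by a compact open subgroup $K$. The map
$z\mapsto z\phi$ embeds $e\CZ_n$ in the free $\Lambda$-module $W_n^K$. Since
$\Lambda$ is a principal ideal domain, this proves (1).

In (2), the $\Lambda[G]$-module generated by $W$ consists of $M$-valued functions.
Like every subobject, it is stable under $\CZ_n$. So it contains $f_\pi(z)W$ for
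all $z\in\CZ_n$, and we evaluate at $1$.
\end{proof}

\section{Gamma factors and their expansions}\label{sec:gamma}

For a ring $R$, let $S_R$ be the set of Laurent polynomials over $R$ whose highest
and lowest coefficients are units, and put $R(X)=S_R^{-1}R[X^{\pm1}]$. The
expansions at $0$ and at $\infty$ are the natural embeddings of $R(X)$ in $R((X))$
and $R((X^{-1}))$.

From now on $e'$ denotes a primitive idempotent of $\CZ_t$, and $T=e'\CZ_t$. Let
$M\subset A$ be a $\Lambda$-submodule. Since $T$ is free, an expansion over
$A\otimes T$ has its coefficients in $M\otimes T$ if and only if its components
lie in $M$.

Let $\pi$ be a co-Whittaker $A[G_n]$-module and let $1\le t\le n-1$. For
$W\in\CW(\pi,\psi)$ and $g\in G_t$ put
\[
W^\flat(g)=\int_{M_{n-t-1,t}(F)}
W\begin{pmatrix}g&&\\x&I_{n-t-1}&\\&&1\end{pmatrix}dx,\qquad
W^\sharp(g)=W\begin{pmatrix}0&I_{n-t}\\g&0\end{pmatrix}.
\]
The integral is a finite $\Lambda$-linear combination of values of $W|_P$. Both
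functions belong to $\Ind_{U_t}^{G_t}\psi_A$, and both have compact support modulo
$U_t$ on each set $G_t^m=\{g:v(\det g)=m\}$; see \cite[\S2]{JPSS83} and
\cite[\S3]{M16}. For such a function $H$, and a Whittaker function $W'$ on $G_t$
with respect to $\psi^{-1}$, put
\[
\langle H,W'\rangle_m=\int_{U_t\backslash G_t^m}H(g)\otimes W'(g)\,dg .
\]

\begin{thm}[Moss \cite{M16}]\label{thm:fe}
Let $\tau$ be a co-Whittaker $A_1[G_t]$-module and let $R=A\otimes A_1$. There is
a unique unit $\gamma(\pi\times\tau,X,\psi)$ of $R(X)$ such that
\begin{equation}\label{eq:fe}
\omega_\tau(-1)^{n-1}\gamma(\pi\times\tau,X,\psi)
\sum_m\langle W^\flat,W'\rangle_mX^m
=\sum_m\langle W^\sharp,W'\rangle_m\,q^{-m(n-t-1)}X^m
\end{equation}
for all $W\in\CW(\pi,\psi)$ and $W'\in\CW(\tau,\psi^{-1})$. The sum on the left is
the expansion at $0$ of an element of $R(X)$, the sum on the right is the
expansion at $\infty$ of an element of $R(X)$, and the equality holds in $R(X)$.
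\end{thm}

This is the case $j=n-t-1$ of \cite[Theorem 3.1]{LM}, after the substitution
$g\mapsto w_t{}^tg^{-1}$ on the right; invertibility is \cite[Corollary 5.6]{M16}.
The gamma factor commutes with base change in both variables.

Over $\Kb$, let $\gamma_{\mathbb C}(\pi\times\tau,X)$ be the factor of
\cite{JPSS83} as a function of $X=q^{-s}$. It is defined for all pairs of ranks,
and it is multiplicative over the supercuspidal supports of $\pi$ and $\tau$
\cite[Theorem 3.1]{JPSS83}. For $t<n$ it equals
$\gamma(\pi\times\tau,q^{(n-t)/2}X,\psi)$.

We abbreviate $\gamma(\pi\times e'W_t,X,\psi)$ to $\gamma(\pi,e';X)$. For a
homomorphism $f$ from $e\CZ_n$ to an arbitrary $\Lambda$-algebra, we put
$\gamma(f,e';X)=(f\otimes1)\gamma(eW_n,e';X)$. Thus
$\gamma(\pi,e';X)=\gamma(f_\pi,e';X)$. We have
\begin{equation}\label{eq:dual}
\gamma(\pi^\iota\times e'W_t,X,\psi^{-1})
=(1\otimes\iota)\,\gamma\bigl(\pi,\iota(e');q^{n-t-1}/X\bigr)^{-1}.
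\end{equation}
Indeed, it is enough to check this for $\pi=eW_n$ at $\Kb$-points, where it is the
usual relation between a gamma factor and that of the contragredients.

Finally, put
$\alpha_t=\left(\begin{smallmatrix}0&I_{n-t}\\I_t&0\end{smallmatrix}\right)$ for
$0\le t\le n-1$. The last row of $g^{-1}$ identifies $G/P$ with the set of nonzero
row vectors. This gives the double cosets used in \cite{Che06}:
\begin{equation}\label{eq:cosets}
F^\times U\alpha_tP=
\{g:(g^{-1})_{n,j}=0\text{ for }j<n-t,\ (g^{-1})_{n,n-t}\ne0\}.
\end{equation}

\section{Two lemmas}\label{sec:lemmas}

The first lemma is proved as in \cite[Corollary 3.6]{HM18}. We need it for
submodules, and with only finitely many blocks.

\begin{lem}\label{lem:duality}
Let $K\subset G_t$ be an open pro-$p$ subgroup. There is a finite set $E(K)$ of
primitive idempotents of $\CZ_t$ with the following property. Let $M\subset A$ be
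a $\Lambda$-submodule. Let $H\in\Ind_{U_t}^{G_t}\psi_A$ be fixed by $K$ and have
compact support modulo $U_t$ on each $G_t^m$. If
$\langle H,W'\rangle_m\in M\otimes e'\CZ_t$ for all $m$, all $e'\in E(K)$ and all
$W'\in\CW(e'W_t,\psi^{-1})$, then $H$ is $M$-valued.
\end{lem}

\begin{proof}
Let $E(K)$ be the set of $e'$ that do not kill the cyclic module
$\cInd_K^{G_t}\Lambda$. It is finite, and $\sum_{e'\in E(K)}e'$ fixes every
$K$-fixed vector in every smooth module.

Suppose $H(x)\neq0$, with $x\in G_t^m$. Then $\psi$ is trivial on
$U_t\cap xKx^{-1}$. So there is a $K$-fixed $\phi\in\cInd_{U_t}^{G_t}\psi^{-1}$
supported on $U_txK$ with $\phi(x)=1$. The integral of $H\phi$ over
$U_t\backslash G_t^m$ is $H(x)$ times a unit of $\Lambda$.

The module $e'\cInd_{U_t}^{G_t}\psi^{-1}$ is isomorphic to $e'W_t$, and its
$(U_t,\psi^{-1})$-coinvariants are isomorphic to $e'\CZ_t$. Evaluation at $1$
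factors through them and gives a linear form $\theta_{e'}:e'\CZ_t\to\Lambda$. If
$W'_{e'}\in\CW(e'W_t,\psi^{-1})$ is the Whittaker function of $e'\phi$, then
$e'\phi=\theta_{e'}\circ W'_{e'}$. The integral therefore equals
$\sum_{e'\in E(K)}(1\otimes\theta_{e'})\langle H,W'_{e'}\rangle_m$, which lies in
$M$.
\end{proof}

The second lemma extends \cite[Corollary 4.2]{HM18}.

\begin{lem}\label{lem:rational}
Let $R'\subset R$ be an integral extension and let $\phi\in R(X)$. If one of the
two expansions of $\phi$ has coefficients in $R'$, then $\phi\in R'(X)$. If
moreover $\phi$ is a unit of $R(X)$, then it is a unit of $R'(X)$.
\end{lem}

\begin{proof}
Let $\Delta\in S_R$. The ring $R[X^{\pm1}]/(\Delta)$ is finite over $R$, hence
integral over $R'$. So there are monic polynomials $Q_1,Q_2$ over $R'$ such that
$\Delta$ divides $Q_1(X)$ and $Q_2(X^{-1})$. Then $\Delta$ divides
$XQ_1(X)+Q_2(X^{-1})$, which lies in $S_{R'}$. It follows that
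$R(X)=S_{R'}^{-1}R[X^{\pm1}]$, and that this ring is integral over $R'(X)$.

Choose $\Delta'\in S_{R'}$ with $\Delta'\phi\in R[X^{\pm1}]$. The hypothesis gives
$\Delta'\phi\in R'[X^{\pm1}]$, so $\phi\in R'(X)$. The last assertion holds in any
integral extension of rings.
\end{proof}

\section{Proof of the main results}\label{sec:main}

The argument rests on two propositions, in which $n\ge2$ and
$0\le r_0,r_\infty\le n-1$.

\begin{prop}\label{prop:integral}
Let $e$ be a finite idempotent of $\CZ_n$ and let $Z'$ be a subalgebra of
$Z=e\CZ_n$. If $eW_n$ satisfies $\CH_{r_0,r_\infty}(Z')$ with
$r_0+r_\infty\ge n-1$, then $Z$ is integral over $Z'$.
\end{prop}

\begin{prop}\label{prop:finite}
Let $A$ be integral over $A'$. If a co-Whittaker $A[G_n]$-module satisfies
$\CH_{r_0,r_\infty}(A')$ with $\max(r_0,r_\infty)\ge\half$, then it descends to
$A'$.
\end{prop}

We postpone their proofs and draw the consequences first.

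\begin{proof}[Proof of Theorem~\ref{thm:descent}(1)]
Choose $e$ such that $f_\pi$ factors through $Z=e\CZ_n$, and let $Z'\subset Z$ be
the inverse image of $A'$. The map $f_\pi$ carries the central character and the
components attached to $eW_n$ to those attached to $\pi$. Hence $eW_n$ satisfies
$\CH_{r_0,r_\infty}(Z')$. By Proposition~\ref{prop:integral}, $Z$ is integral over
$Z'$. Since $r_0+r_\infty\ge n-1$, we have $\max(r_0,r_\infty)\ge\half$. So $eW_n$
descends to $Z'$ by Proposition~\ref{prop:finite}. This means that $Z'=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $Z'$ be the subalgebra generated by the given components, and let $\pi=eW_n$.
For $t\le\half$, it contains the components of $\gamma(\pi,e';X)$ at $0$. By
\eqref{eq:dual} it also contains those of $\gamma(\pi,e';X)^{-1}$ at $\infty$.

We use stability under highly ramified twists (\cite[Proposition 2.6]{JNS15}, and
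\cite[Proposition 3.2]{LM} in families). It says that for every $c\in F^\times$ of
sufficiently negative valuation there is a character
$\chi:F^\times\to\Lambda^\times$ with
\[
\gamma(\pi\times\chi,X,\psi)=u\,\omega_\pi(c)^{-1}X^j,\qquad
u\in\Lambda^\times,\ j\in\mathbb Z.
\]
The left side is $(1\otimes f_\chi)\gamma(\pi,e';X)$ for a primitive idempotent
$e'$ of $\CZ_1$. Hence $\omega_\pi(c)^{-1}$ and $\omega_\pi(c)$ both lie in $Z'$.
These $c$ generate $F^\times$, so $\pi$ satisfies $\CH_{\half,\half}(Z')$. Now
apply Theorem~\ref{thm:descent}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onesided}]
In case (1) both expansions are defined over $A'$, so
Theorem~\ref{thm:descent}(1) applies. Case (2) is Proposition~\ref{prop:finite}.

In case (3), consider the homomorphisms $f_\pi\otimes1$ and $1\otimes f_\pi$ from
$e\CZ_n$ to $A\otimes_{A'}A$. For $t\le\half$, their gamma factors, or the
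inverses of these, have the same expansion at $0$. So their gamma factors are
equal. By \eqref{eq:dual} and Theorem~\ref{thm:gen}, the two homomorphisms are
equal. For $z\in\CZ_n$, the class of $f_\pi(z)$ in $A/A'$ therefore vanishes in
$(A/A')\otimes_{A'}A$. By universal injectivity that class is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
Since $Z=e\CZ_n$ is finitely generated, finitely many of the generators in
Theorem~\ref{thm:gen} suffice. Together with \eqref{eq:dual}, this gives
$\mathcal T_1$.

Let $\Sigma$ be the set of irreducible supercuspidal $\Kb$-representations, of all
ranks, whose central character has finite order. They are integral and defined
over $\overline{\mathbb Q}_\ell$ \cite[II.4]{V96}. Let
$\mathcal D\subset Z\otimes\Kb$ be the $\Kb$-subalgebra generated by the
coefficients of $\gamma(eW_n\times\tau,X,\psi)$ at $0$ and of its inverse at
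$\infty$, for $\tau\in\Sigma$ of rank at most $\half$.

Let $t\le\half$, and let $c\in Z\otimes T$ be a coefficient of
$\gamma(eW_n,e';X)$ at $0$ or of its inverse at $\infty$. By multiplicativity, $c$
specializes into $\mathcal D$ at every $\Kb$-point of $T$ whose supercuspidal
support consists of members of $\Sigma$. These points are Zariski dense. So $c$
has zero image in $((Z\otimes\Kb)/\mathcal D)\otimes T$, and its components lie in
$\mathcal D$. By Theorem~\ref{thm:gen}, $\mathcal D=Z\otimes\Kb$.

A finite set $\mathcal T_2$ of the $\tau$ is then enough to generate
$\mathcal D$. Equality of the gamma factors for $\tau\in\mathcal T_2$ implies that
$f_{\pi_1}$ and $f_{\pi_2}$ agree in $A\otimes\Kb$. If $A$ is $\ell$-torsion free,
they agree in $A$.
\end{proof}

\section{Proof of Proposition \ref{prop:integral}}\label{sec:integral}

We begin with twists of rank $n-1$, for which there is a linear statement.

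\begin{lem}\label{lem:linear}
Let $\pi$ be a co-Whittaker $A[G_n]$-module with $n\ge2$. There is a finite set
$E$ of primitive idempotents of $\CZ_{n-1}$ such that $f_\pi(\CZ_n)$ lies in the
$\Lambda$-span of the products $\omega_\pi(z)c$, where $z\in F^\times$ and $c$ is
a component at $\infty$ of some $\gamma(\pi,e';X)$ with $e'\in E$. The same holds
with the components at $0$ of the $\gamma(\pi,e';X)^{-1}$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:helm}(3), choose $W\in\CW(\pi,\psi)$ with $W(1)=1$ such that
$W|_P$ is $\Lambda$-valued and has compact support modulo $U$. Let $K_0$ be a
compact open subgroup fixing $W$. The set $B\alpha_{n-1}P$ is dense by
\eqref{eq:cosets}, and $B\backslash G/K_0$ is finite. Hence
$G=\bigcup_iB\alpha_{n-1}p_iK_0$ for finitely many $p_i\in P$.

Take $t=n-1$ and put $W_{(i)}=\rho(p_i)W$. Every value of $W$ has the form
$\omega_\pi(z)\psi(u)W_{(i)}^\sharp(g)$. Let $K\subset G_{n-1}$ be an open pro-$p$
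subgroup fixing all the $W_{(i)}^\sharp$. Put $E=E(K)$, and let $M$ be the span in
the statement.

Each $W_{(i)}^\flat$ is $\Lambda$-valued and has compact support modulo $U_{n-1}$.
So for $\tau=e'W_{n-1}$, the sum on the left of \eqref{eq:fe} is a Laurent
polynomial over $1\otimes T$. Expanding \eqref{eq:fe} at $\infty$ gives
$\langle W_{(i)}^\sharp,W'\rangle_m\in M\otimes T$ for all $e'\in E$. By
Lemma~\ref{lem:duality} the $W_{(i)}^\sharp$ are $M$-valued, and hence so is $W$.
Lemma~\ref{lem:values} gives the first assertion.

For the second, apply the first to $\pi^\iota$ and $\psi^{-1}$. Then use
\eqref{eq:dual} and the equality $f_{\pi^\iota}(\CZ_n)=f_\pi(\CZ_n)$.
\end{proof}

Next we introduce coordinates on the Bernstein components. Recall that $\Sigma$ is
the set of supercuspidal $\Kb$-representations with central character of finite
order. Let $\bsig=(\sigma_1,\dots,\sigma_d)$, where $\sigma_i\in\Sigma$ has rank
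$n_i$ and $\sum n_i=n$. For $\xi\in(\Kb^\times)^d$, let $I(\xi)$ be the normalized
parabolic induction of $\bigotimes_i\sigma_i\,\xi_i^{v\circ\det}$. The action of
$\CZ_n$ on the $I(\xi)$ defines a homomorphism
\[
f_\bsig:\CZ_n\to\Kb[\mathbf x^{\pm1}]=\Kb[x_1^{\pm1},\dots,x_d^{\pm1}],
\]
which factors through $e\CZ_n$ for one primitive $e$. Every Bernstein component
over $\Kb$ comes from some $\bsig$.

\begin{lem}\label{lem:coordinates}
\begin{enumerate}
\item The image of $f_\bsig$ lies in $\CO[\mathbf x^{\pm1}]$, and
$\CO[\mathbf x^{\pm1}]$ is integral over it.
\item For $\sigma\in\Sigma$, $t\ge1$ and a primitive idempotent $e'$ of $\CZ_t$,
there is a unit $g(\sigma,e';X)$ of $(\CO\otimes T)(X)$ whose value at each
$\Kb$-point $\tau$ of $T$ is $\gamma_{\mathbb C}(\sigma\times\tau,X)$. If $t<n$,
then
\begin{equation}\label{eq:product}
\gamma(f_\bsig,e';q^{(n-t)/2}X)=\prod_{i=1}^d g(\sigma_i,e';x_iX).
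\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\xi\in(\CO^\times)^d$, the representation $I(\xi)$ has a $G$-stable
$\CO$-lattice. The lattice is stable under $\CZ_n$, so $f_\bsig(z)(\xi)\in\CO$ for
all $z\in\CZ_n$. The residue field of $\CO$ is infinite, so a Laurent polynomial
with this property has its coefficients in $\CO$.

Let $J$ be the Jacquet module of $eW_n$ for the parabolic subgroup of type
$(n_1,\dots,n_d)$. It is finitely generated, and it is admissible over $e\CZ_n$
because Jacquet functors preserve admissibility over Noetherian
$\mathbb Z[1/p]$-algebras \cite[Corollary 1.5]{DHKM24}. Its endomorphism ring is
therefore a finite $e\CZ_n$-module. Let $\zeta$ be the element of the Levi
subgroup equal to the scalar $\varpi^{\pm1}$ in the $i$th block and to $1$ in the
others. Some monic polynomial $Q$ over $e\CZ_n$ satisfies $Q(\zeta)=0$ on $J$.

For a Zariski dense set of $\xi$, the representation $I(\xi)$ is irreducible and
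generic, hence a quotient of the corresponding fiber of $eW_n$. By Frobenius
reciprocity, the fiber of $J$ has a nonzero quotient on which $\zeta$ acts by
$u\xi_i^{\pm n_i}$, with $u\in\CO^\times$ independent of $\xi$. Thus
$ux_i^{\pm n_i}$ is a root of $f_\bsig(Q)$. As $\CO$ is integral over $\Lambda$,
this proves (1).

(2) Consider the tuples $(\sigma,1,\dots,1)$ and $(1,\dots,1)$, each containing
$t+1$ copies of the trivial character of $G_1$ at the end. For each of them,
evaluate the left side of \eqref{eq:product} at $\mathbf x=(1,\dots,1)$. This
gives two units of $(\CO\otimes T)(X)$, and we define $g(\sigma,e';X)$ to be their
ratio. Multiplicativity shows that it has the stated values, and that
\eqref{eq:product} holds at all $\Kb$-points.
\end{proof}

The next lemma supplies the poles that we need. When $q\equiv1\pmod\ell$, gamma
factors with values in a field of characteristic $\ell$ are monomials. In that
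case the poles are visible only in nilpotent coefficients.

\begin{lem}\label{lem:pole}
Let $\sigma_1,\dots,\sigma_d\in\Sigma$ have total rank $t\geq 1$. Let $\kappa$ be
a field which is an $\CO$-algebra, let $u_1,\dots,u_d\in\kappa^\times$, and let
$\varepsilon=\pm1$. Put
\[
g_{e'}(X)=\prod_{i=1}^dg(\sigma_i,e';u_iX)\in(\kappa\otimes e'\CZ_t)(X).
\]
Then $g_{e'}^\varepsilon$ is not a Laurent polynomial for at least one primitive
idempotent $e'$ of $\CZ_t$.
\end{lem}

\begin{proof}
Let $\bsig=(\sigma_1,\dots,\sigma_d,1)$. Define $f:\CZ_{t+1}\to\kappa[y^{\pm1}]$
by composing $f_\bsig$ with
\[
x_i\mapsto u_iy^{-1}\quad(i\le d),\qquad x_{d+1}\mapsto y^t.
\]
Let $\pi$ be a co-Whittaker module for $G_{t+1}$ over $\kappa[y^{\pm1}]$ with
$f_\pi=f$. Its central character is $\kappa$-valued. By \eqref{eq:product},
\[
\gamma(\pi,e';q^{1/2}X)=g_{e'}(y^{-1}X)\,g(1,e';y^tX).
\]
By Lemma~\ref{lem:coordinates}(1), both $y^t$ and $y^{-t}$ are integral over
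$f(\CZ_{t+1})$.

Suppose that every $g_{e'}$ is a Laurent polynomial. For each $e'$, the exponents
of $y$ in the expansion of $\gamma(\pi,e';X)$ at $\infty$ are then bounded above.
Lemma~\ref{lem:linear} involves only finitely many $e'$, so the exponents of $y$
occurring in $f(\CZ_{t+1})$ are bounded above. But $f(\CZ_{t+1})$ is a ring, so it
lies in $\kappa[y^{-1}]$. This is impossible, since $y^t$ is not integral over
$\kappa[y^{-1}]$.

Suppose that every $g_{e'}^{-1}$ is a Laurent polynomial. Then the exponents of
$y$ in the expansion of $\gamma(\pi,e';X)^{-1}$ at $0$ are bounded below. The
second part of Lemma~\ref{lem:linear} gives $f(\CZ_{t+1})\subset\kappa[y]$, which
is again impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
By Theorem~\ref{thm:helm}(1), finitely many maps $f_\bsig$ embed $Z$ in a product
of rings $\CO[\mathbf x^{\pm1}]$. An element of a finite product is integral over
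$Z'$ if each of its coordinates is. Since $\CO$ is integral over $\Lambda$, it
suffices to fix $\bsig$ and show that $\CO[\mathbf x^{\pm1}]$ is integral over the
$\CO$-algebra $Z''$ generated by $f_\bsig(Z')$. Suppose that it is not.

\smallskip
\textbf{First step: an absolute value.}
There is a valuation ring $V$ of the fraction field of $\CO[\mathbf x^{\pm1}]$
that contains $Z''$ but not all the $x_i^{\pm1}$. Among the $x_i^{\pm1}$, let $y$
have the largest valuation. Then $y$ is a non-unit of $V$, and
$\CO[\mathbf x^{\pm1}]\subset V[1/y]$. The ideals $\mathfrak p=\bigcap_my^mV$ and
$\mathfrak q=\sqrt{yV}$ are consecutive primes of $V$. So
$V_1=V_{\mathfrak q}/\mathfrak pV_{\mathfrak q}$ is a valuation ring of rank one,
in which $y$ is a nonzero non-unit.

Let $L$ be the fraction field of $V_1$, with absolute value $|\cdot|$ and residue
field $\kappa$. We have a homomorphism $\CO[\mathbf x^{\pm1}]\to L$ sending $Z''$
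into $V_1$. Let $\xi_i$ be the image of $x_i$. The $|\xi_i|$ are not all $1$. On
the other hand $\prod_i|\xi_i|^{n_i}=1$, because $Z'$ contains the values of the
central character at $\varpi$ and $\varpi^{-1}$.

Let $J_0$ be the set of $i$ for which $|\xi_i|$ is largest, and $J_\infty$ the set
for which it is smallest. The largest value exceeds $1$ and the smallest is less
than $1$, so these sets are disjoint. Put $t_0=\sum_{i\in J_0}n_i$ and
$t_\infty=\sum_{i\in J_\infty}n_i$. Then
\[
t_0+t_\infty\le n\le r_0+r_\infty+1.
\]
Hence $t_0\le r_0$ or $t_\infty\le r_\infty$.

For any $T=e'\CZ_t$, give $L\otimes T$ the supremum norm with respect to a
$\Lambda$-basis of $T$. This norm is submultiplicative, and its unit ball is
$V_1\otimes T$. For real $\delta>0$, call a series $\sum c_mX^m$ over $L\otimes T$
\emph{$\delta$-bounded} if $\sup_m\|c_m\|\delta^m<\infty$. The $\delta$-bounded
series form subrings of $(L\otimes T)((X))$ and of $(L\otimes T)((X^{-1}))$. Let
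$\phi\in(V_1\otimes T)(X)$ and $\xi\in L^\times$. The expansion of $\phi(\xi X)$
at $0$ is $\delta$-bounded if $|\xi|\delta\le1$, and its expansion at $\infty$ is
$\delta$-bounded if $|\xi|\delta\ge1$.

\smallskip
\textbf{Second step: the case $t_0\le r_0$.}
Take $t=t_0$, and let $\varepsilon$ be the sign in $\CH_t^0(Z')$. Let $\xi$ be one
of the $\xi_i$ with $i\in J_0$. Choose $\delta\le1$ such that $|\xi|\delta>1$ and
$|\xi_i|\delta\le1$ for all $i\notin J_0$.

Let $e'$ be any primitive idempotent of $\CZ_t$, and expand at $0$. By the
hypothesis and \eqref{eq:product}, the series
$\prod_{i=1}^dg(\sigma_i,e';\xi_iX)^\varepsilon$ has coefficients in
$V_1\otimes T$, so it is $\delta$-bounded. For $i\notin J_0$, the series
$g(\sigma_i,e';\xi_iX)^{-\varepsilon}$ is also $\delta$-bounded. Multiplying, we
find that $\phi(\xi X)$ is $\delta$-bounded, where
\[
\phi(X)=\prod_{i\in J_0}g(\sigma_i,e';u_iX)^\varepsilon\in(V_1\otimes T)(X),
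\qquad u_i=\xi_i/\xi\in V_1^\times .
\]
Write $\phi=\sum c_mX^m$. Since $|\xi|\delta>1$, we have $\|c_m\|<1$ for all large
$m$. So the image of $\phi$ in $(\kappa\otimes T)(X)$ is a Laurent polynomial.
This holds for every $e'$, and the $\sigma_i$ with $i\in J_0$ have total rank $t$.
This contradicts Lemma~\ref{lem:pole}.

\smallskip
\textbf{Third step: the case $t_\infty\le r_\infty$.}
Take $t=t_\infty$, let $\varepsilon$ be the sign in $\CH_t^\infty(Z')$, and let
$\xi$ be one of the $\xi_i$ with $i\in J_\infty$. Choose $\delta\ge1$ such that
$|\xi|\delta<1$ and $|\xi_i|\delta\ge1$ for all $i\notin J_\infty$. Define $\phi$
as above, with $J_\infty$ in place of $J_0$. The same multiplication shows that
the expansion of $\phi(\xi X)$ at $\infty$ is $\delta$-bounded. Hence the
coefficients of $\phi$ at $\infty$ satisfy $\|c_m\|<1$ for all sufficiently
negative $m$. Again $\phi$ reduces to a Laurent polynomial for every $e'$,
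contradicting Lemma~\ref{lem:pole}.
\end{proof}

\section{Proof of Proposition \ref{prop:finite}}\label{sec:finite}

Proposition~\ref{prop:finite} is a mild extension of \cite[Theorem 1.2]{LM}. We
give a different proof, which avoids the Fourier inversions of \cite{JL18,LM}. It
rests on the decomposition of $G$ used by Nien \cite{N14} and in
\cite{JNS15,Cha19}. We also use the familiar fact that averaging over large
compact subgroups of $U$ removes the Bruhat cells that carry no Bessel function;
compare \cite{CST17,Cha19,YZ}.

Put $h=\half$ and
\[
C=\{g:g_{n,j}=0\text{ for }j<n-h\},\qquad
D=\{g:g_{i,1}=0\text{ for }i>h+1\}.
\]
Both sets are closed and stable under $B$ on each side. Moreover $PC=C$, and
$C^{-1}=\bigcup_{t\le h}F^\times U\alpha_tP$ by \eqref{eq:cosets}. We also have
\begin{equation}\label{eq:nien}
G=C^{-1}C.
\end{equation}
To see this, let $N$ be the span of the last $h+1$ standard row vectors, and let
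$g\in G$. As $2(h+1)>n$, some nonzero $\eta\in N$ has $\eta g\in N$. If $c\in G$
has last row $\eta$, then $c$ and $cg$ both lie in $C$.

\begin{lem}\label{lem:average}
If some $W\in\CW(\pi,\psi)$ with $W(1)=1$ is $A'$-valued on $D$, then some
$W\in\CW(\pi,\psi)$ with $W(1)=1$ is $A'$-valued on $C$.
\end{lem}

\begin{proof}
Let $w$ be a permutation matrix in $C\setminus D$, with nonzero entries in the
positions $(w(i),i)$. We claim that $w(i+1)\ge w(i)+2$ for some $i$. Suppose not,
and let $w(j)=n$, so that $j\ge n-h$. The sequence $w(1),\dots,w(j)$ never
decreases, since after a decrease it could not climb to $n$ in steps of one
without repeating a value. Hence $w(1)=n-j+1\le h+1$, and $w\in D$. This proves
the claim. It follows that there is a simple root subgroup $U_\beta$ with
$wU_\beta w^{-1}\subset[U,U]$.

Adjoin the Bruhat cells of $C\setminus D$ to $C\cap D$ one at a time, in order of
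length. Each set so obtained is closed. So let $Y=Y'\sqcup BwB$ be one step, and
suppose that $W(1)=1$ and that $W$ is $A'$-valued on $Y'$. It suffices to find a
function with these properties on $Y$.

Let $\phi:G\to A/A'$ be the reduction of $W$. The set
$B\cdot\operatorname{supp}\phi$ is right invariant under an open subgroup, hence
closed, and it does not meet $Y'$. Its intersection with $Y$ is therefore a subset
of $BwB$ which is compact modulo $B$. So it lies in $BwU_0$ for some compact open
subgroup $U_0$ of $U$. Enlarge $U_0$ until it contains an $x\in U_\beta$ with
$\psi(x)\ne1$, and put
\[
W_0(g)=\operatorname{vol}(U_0)^{-1}\int_{U_0}W(gu)\psi(u)^{-1}du .
\]
Then $W_0\in\CW(\pi,\psi)$ and $W_0(1)=1$. The reduction $\phi_0$ of $W_0$
vanishes on $Y\setminus BwU_0$, and it transforms by $\psi$ under right
translation by $U_0$. For $b\in B$, the element $bwxw^{-1}b^{-1}$ lies in $[U,U]$.
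Therefore
\[
\psi(x)\phi_0(bw)=\phi_0(bwx)=\phi_0(bw).
\]
As $\psi(x)-1$ is a unit, $\phi_0$ vanishes on $BwU_0$ too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\pi$ be the given module. By Lemma~\ref{lem:rational}, $\gamma(\pi,e';X)$ is
a unit of $(A'\otimes T)(X)$ for all $t\le h$ and all $e'$. By \eqref{eq:dual},
the same is true for $\pi^\iota$ and $\psi^{-1}$.

Following \cite[Proposition 3.1]{Che06}, we first show:
\begin{equation}\label{eq:propagate}
\text{if $W\in\CW(\pi,\psi)$ is $A'$-valued on $P$, it is $A'$-valued on
$C^{-1}$.}
\end{equation}
Let $1\le t\le h$ and $\tau=e'W_t$. The sum on the left of \eqref{eq:fe} has
coefficients in $A'\otimes T$, so it lies in $(A'\otimes T)(X)$ by
Lemma~\ref{lem:rational}. The right side then has coefficients in $A'\otimes T$.
By Lemma~\ref{lem:duality}, $W(\alpha_t)=W^\sharp(1)$ lies in $A'$. The same
applies to every $P$-translate of $W$. Since $\omega_\pi$ is $A'$-valued,
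\eqref{eq:propagate} follows. It holds equally for $\pi^\iota$ and $\psi^{-1}$.

Choose $W^*\in\CW(\pi^\iota,\psi^{-1})$ which is $\Lambda$-valued on $P$ and has
$W^*(1)=1$. By \eqref{eq:propagate} it is $A'$-valued on $C^{-1}$. Put
$g^*=w_n{}^tg^{-1}w_n$. The function $g\mapsto W^*(g^*)$ lies in $\CW(\pi,\psi)$.
The last row of $(g^*)^{-1}$ is the first column of $g$ in reverse order, so
$g^*\in C^{-1}$ exactly when $g\in D$. This function is thus $A'$-valued on $D$.

By Lemma~\ref{lem:average}, some $W\in\CW(\pi,\psi)$ with $W(1)=1$ is $A'$-valued
on $C$. For $c\in C$, the function $\rho(c)W$ is $A'$-valued on $P$, because
$Pc\subset C$. By \eqref{eq:propagate} and \eqref{eq:nien}, $W$ is $A'$-valued on
all of $G$. Lemma~\ref{lem:values} gives $f_\pi(\CZ_n)\subset A'$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

The local Langlands correspondence preserves gamma factors of pairs \cite{HT01}.
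For a semisimple representation $V$ of the Weil group, the gamma factor as a
function of $X=q^{-s}$ is a nonzero constant times
\begin{equation}\label{eq:galois}
X^{\operatorname{sw}(V)+c_\psi\dim V}\prod_\lambda\frac{1-\lambda X}{1-q\lambda X}.
\end{equation}
Here $\operatorname{sw}$ is the Swan conductor, the integer $c_\psi$ depends only
on $\psi$, and $\lambda$ runs over the Frobenius eigenvalues on the inertia
invariants of $V$. This follows by substituting the usual formulas for the $L$-
and $\varepsilon$-factors in the definition.

For every $m\geq 1$ there is a $\sigma\in\Sigma$ of rank $m$ with tamely ramified
parameter. To obtain one, induce from the unramified extension of degree $m$ a
tame character of finite order which is faithful on $\mathbb F_{q^m}^\times$.
Tensoring with this parameter multiplies Swan conductors by $m$. So for $\tau$ of
rank $t$, \eqref{eq:galois} gives
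\begin{equation}\label{eq:tame}
\gamma_{\mathbb C}(\sigma\times\tau,X)=X^{m\,c(\tau)}R_{\sigma,\tau}(X).
\end{equation}
The integer $c(\tau)$ does not depend on $\sigma$ or $m$, and the rational
function $R_{\sigma,\tau}$ has no zero or pole at $0$ or $\infty$. If $t<m$, then
$R_{\sigma,\tau}$ is constant. Indeed, the parameter of $\tau$ then contains no
unramified twist of that of $\sigma^\vee$, so there are no inertia invariants.

Write $n=a+b$ with $a,b\ge1$, and choose such $\sigma_1,\sigma_2$ of ranks $a,b$.
Let $f$ be the composite of $f_{(\sigma_1,\sigma_2)}$ with
\[
x_1\mapsto y^{-b},\qquad x_2\mapsto y^a.
\]
The image of $f$ is a finitely generated $\Lambda$-algebra. So it lies in
$A=\CO_0[y^{\pm1}]$, where $\CO_0\subset\CO$ is the ring of integers of a finite
extension of $\Lambda[1/\ell]$. Let $\pi_{a,b}$ be a co-Whittaker $A[G_n]$-module
attached to $f$. Its central character is $\CO_0$-valued. By
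Lemma~\ref{lem:coordinates}(1), $y^{-b}$ is integral over $f(\CZ_n)$. Hence
\begin{equation}\label{eq:nodescent}
f(\CZ_n)\not\subset\CO_0[y].
\end{equation}
By \eqref{eq:product} and \eqref{eq:tame}, the value of
$\gamma(\pi_{a,b},e';q^{(n-t)/2}X)$ at a $\Kb$-point $\tau$ of $T$ is
\begin{equation}\label{eq:example}
X^{n\,c(\tau)}\,R_{\sigma_1,\tau}(y^{-b}X)\,R_{\sigma_2,\tau}(y^aX).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:descent}(2)]
Take $a=r_0+1$, so that $b=n-a>r_\infty$.

If $t\le r_0$, then $R_{\sigma_1,\tau}$ is constant. The expansions at $0$ of
\eqref{eq:example} and of its inverse are powers of $X$ times power series in
$y^aX$.

If $t\le r_\infty$, then $R_{\sigma_2,\tau}$ is constant. The expansions at
$\infty$ of \eqref{eq:example} and of its inverse are powers of $X$ times power
series in $y^bX^{-1}$.

In both cases no negative power of $y$ occurs. This holds at every $\Kb$-point of
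$T$, so the corresponding expansions of $\gamma(\pi_{a,b},e';X)^{\pm1}$ have
coefficients in $\CO_0[y]\otimes T$. Thus $\pi_{a,b}$ satisfies
$\CH_{r_0,r_\infty}(\CO_0[y])$ with every choice of signs. By
\eqref{eq:nodescent} it does not descend to $\CO_0[y]$.
\end{proof}

The same family settles the sharpness question of \cite{LM} under the hypotheses
on $A$ and $A'$ imposed there.

\begin{prop}\label{prop:sharp}
For every $n\ge2$, $F$ and $\ell\neq p$, both \cite[Theorem 1.1]{LM} and
\cite[Theorem 1.2]{LM} become false if the range $t\le\half$ is replaced by
$t<\half$.
\end{prop}

\begin{proof}
Take $a=\half\le b$ and $\pi=\pi_{a,b}$. The ring $A$ is reduced, $\ell$-torsion
free and of finite type. For $t<a$, the expression \eqref{eq:example} does not
involve $y$, so $\gamma(\pi,e';X)$ has coefficients in $\CO_0\otimes T$.

Let $\pi'$ be the base change of $\pi$ along the $\CO_0$-algebra endomorphism
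$y\mapsto1$ of $A$. Then $\pi$ and $\pi'$ have the same central character and the
same gamma factors in ranks $t<a$. By \eqref{eq:nodescent},
$f_\pi\ne f_{\pi'}$. This settles the converse theorem.

Again by \eqref{eq:nodescent}, some element of $f(\CZ_n)$ involves a power $y^j$
with $j\ne0$. Choose $m>|j|$ and put $A'=\CO_0[y^{\pm m}]$. Then $A$ is finite
over $A'$. The central character of $\pi$ and its gamma factors in ranks $t<a$ are
defined over $A'$, but $\pi$ does not descend to $A'$.
\end{proof}

\end{document}
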